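\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathsf{H}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hol}{Hol}

\title{Hamilton's matrix Harnack inequality without parallel Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamilton proved that positive solutions of the heat equation satisfy $\nabla^2\log u\succeq -g/2t$ when the sectional curvature is nonnegative and the Ricci tensor is parallel. We show that the second hypothesis cannot be dropped, and also that it is not necessary. The inequality forces the universal cover to be the product of a closed manifold and a Euclidean space, so it fails for every complete nonflat metric on $\R^n$. On closed manifolds it holds for short times under strict $\frac23$-pinching, and the constant $\frac23$ is optimal in every dimension. It holds for all times on a neighborhood of every Einstein metric of positive sectional curvature. The proofs use heat kernel asymptotics, holonomy, and matrix differential inequalities.
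\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the curvature hypotheses behind the \emph{matrix} Harnack inequality for the heat equation. The issue is easiest to see by comparison with the scalar inequality. Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension $n\geq2$. Li and Yau \cite{LY86} proved that if $\Ric\succeq0$, then every positive solution of $\partial_tu=\Delta u$ on $M\times(0,\infty)$ satisfies
\begin{equation}\label{eq:LY}
\Delta\log u+\frac{n}{2t}\geq0.
\end{equation}
In $\R^n$, \eqref{eq:LY} is the trace of an inequality which controls each direction separately:
\begin{equation}\label{eq:H}\tag{H}
\HH\eqdef\nabla^2\log u+\frac{g}{2t}\succeq0,
\end{equation}
where $\succeq$ is the order on quadratic forms. Hamilton \cite[Corollary~4.4]{Ham93a} extended \eqref{eq:H} to closed manifolds with nonnegative sectional curvature and \emph{parallel Ricci tensor}. His inequality underlies the monotonicity formulas for harmonic map, Yang--Mills and mean curvature flows in curved spaces \cite{Ham93b}, and the monotonicity of the parabolic frequency \cite{Poo96}.

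It is natural that passing from a trace to a matrix should replace Ricci curvature by sectional curvature. The equation $\nabla\Ric=0$ is a much more restrictive hypothesis, and it has been removed from several neighboring statements. Cao and Ni \cite{CN05} did so for the complex Hessian on K\"ahler manifolds of nonnegative bisectional curvature, and Li and Zhang \cite{LZ23} for metrics evolving by the Ricci flow. Hamilton also proved a version of \eqref{eq:H} with error terms on arbitrary closed manifolds, and Qin and Zhang \cite{QZ24} freed that version from its dependence on $\nabla\Ric$, answering a question dating from the 1990s. The sharp inequality \eqref{eq:H} for a fixed metric is still stated under Hamilton's original hypotheses; see the survey \cite{Zha24}. To our knowledge, it has remained open whether nonnegative sectional curvature suffices for \eqref{eq:H} and, if it does not, whether $\nabla\Ric=0$ can be replaced by an open condition on the metric.

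We answer the first question negatively and the second affirmatively. Open and closed manifolds behave quite differently, and the paper is divided accordingly.

\medskip
{\bf Part 1. Open manifolds: asymptotics and holonomy}
\begin{itemize}
\item Necessary conditions along geodesics (Section~\ref{sec:nec}).
\item The splitting theorem, and failure with every constant (Section~\ref{sec:split}).
\end{itemize}

{\bf Part 2. Closed manifolds: matrix differential inequalities}
\begin{itemize}
\item Almost Einstein metrics (Section~\ref{sec:einstein}).
\item The optimal pinching constant (Section~\ref{sec:pinch}).
\end{itemize}

\subsection{Open manifolds: holonomy}
Let $p_t(x,y)$ be the minimal heat kernel of $M$. We say that \emph{\eqref{eq:H} holds at time $t$} if $\nabla_x^2\log p_t(x,y)\succeq-g/2t$ for all $x,y\in M$. Under Hamilton's two hypotheses, the theorems of de Rham and Myers show that the universal cover of $M$ is the product of a closed manifold and a Euclidean space. Our first result recovers this structure from the inequality alone.

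\begin{theorem}\label{thm:split}
Let $(M,g)$ be complete, and suppose that \eqref{eq:H} holds along a sequence of times tending to $0$. Then $\sec\geq0$, and the universal cover of $M$ is isometric to $N\times\R^k$ for some closed manifold $N$ and some $k\geq0$.
\end{theorem}

\begin{corollary}\label{cor:flat}
A complete metric on $\R^n$, or on any manifold with contractible universal cover, satisfies \eqref{eq:H} if and only if it is flat. On a complete noncompact manifold whose Ricci curvature is positive at one point, \eqref{eq:H} fails at all sufficiently small times.
\end{corollary}

For instance, \eqref{eq:H} fails on every complete noncompact surface of positive curvature, although these surfaces satisfy the inequality of Cao and Ni. Enlarging the constant does not restore the inequality in general.

\begin{proposition}\label{prop:noconst}
There is a complete metric of positive curvature on $\R^2$ for which no constant $C$ satisfies $\nabla^2_x\log p_t(x,y)\succeq-Cg/t$ for all $x,y$ and all $t>0$.
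\end{proposition}

\subsection{Closed manifolds: matrix differential inequalities}
On closed manifolds the Ricci tensor need not be parallel. For short times it is enough that it oscillates little, however large its derivatives are. Let $B$ denote an upper bound for the pointwise norms of $\Ric$, $\nabla\Ric$ and $\Delta\Ric$. Let $\rho_-$ and $\rho_+$ be the minimum and maximum of $\Ric(v,v)$ over all unit vectors.

\begin{theorem}\label{thm:einstein}
Let $(M,g)$ be closed with $\sec\geq\kappa>0$.
\begin{enumerate}
\item[(i)] For every $\e>0$ there is $t_0=t_0(n,\kappa,B,\e)>0$ such that every positive solution of the heat equation satisfies
\begin{equation}\label{eq:osc}
\forall\ t\in(0,t_0],\qquad \HH\succeq\frac12(\Ric-\rho_+g)+\Big(\frac{(n-1)\kappa}{6}-\e\Big)g.
\end{equation}
In particular, \eqref{eq:H} holds for short times if $\rho_+-\rho_-<(n-1)\kappa/3$.
\item[(ii)] If $g$ is Einstein, then for every metric in some $C^\infty$ neighborhood of $g$, all positive solutions satisfy \eqref{eq:H} for all $t>0$.
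\end{enumerate}
\end{theorem}

Thus nearly round ellipsoids satisfy Hamilton's inequality with no error term. Since \eqref{eq:H} passes to products, the factor $N$ in Theorem~\ref{thm:split} need not have parallel Ricci tensor. In terms of sectional curvature alone, we find the exact threshold.

\begin{theorem}\label{thm:pinch}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] If $(M,g)$ is closed and $\frac23<\sec\leq1$, then there is $t_0=t_0(M,g)>0$ such that all positive solutions satisfy \eqref{eq:H} for $t\in(0,t_0]$.
\item[(ii)] For every $\delta\in(0,\frac23)$ there is a metric on $S^n$ with $\delta\leq\sec\leq1$ for which \eqref{eq:H} fails at all sufficiently small times.
\end{enumerate}
\end{theorem}

\part{Open manifolds: asymptotics and holonomy}

\section{Necessary conditions along geodesics}\label{sec:nec}

\subsection{Preliminaries}
For $x$ outside the cut locus of $y$, let $\Theta(x,y)$ be the Jacobian determinant of $\exp_y$ at $\exp_y^{-1}x$, and write
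\begin{equation}\label{eq:amp}
p_t(x,y)=(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}\,a(t,x,y).
\end{equation}
We use two classical facts.
\begin{enumerate}
\item[(A1)] On a complete manifold, $-4t\log p_t(x,y)\to d(x,y)^2$ as $t\to0$, locally uniformly on $M\times M$ \cite{Var67,Nor97}.
\item[(A2)] On a closed manifold, away from the cut locus, $a$ extends smoothly to $t=0$ with $a(0,x,y)=\Theta(x,y)^{-1/2}$; see \cite{Mol75} and \cite[Theorem~1.1]{Lud19}.
\end{enumerate}
The pointwise limit $a\to\Theta^{-1/2}$ also holds on complete manifolds with $\Ric\succeq0$. Indeed, let $R=2d(x,y)+1$ and embed a smooth compact domain $D\supset B(y,R)$ isometrically in a closed manifold. By the maximum principle, each of the two heat kernels differs at $(x,y)$ from the Dirichlet kernel of $D$ by at most its own supremum over $\partial D\times(0,t]$. By the Gaussian upper bound \cite{LY86}, this is $O(e^{-R^2/5t})$, which is negligible in \eqref{eq:amp}.

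Let $\gamma$ be a unit speed geodesic starting at $y$. For $r$ smaller than the cut distance, set $\ell(r)\eqdef\log\Theta(\gamma(r),y)$, and let $A(r)$ be the Hessian of $d(\cdot,y)$ on $\gamma'(r)^\perp$. With $R_\gamma=R(\cdot,\gamma')\gamma'$, we have
\begin{equation}\label{eq:riccati}
A'+A^2+R_\gamma=0,\qquad rA(r)=\mathsf{Id}-\frac{r^2}{3}R_\gamma(0)+O(r^3),\qquad \ell'=\tr A-\frac{n-1}{r}.
\end{equation}
Consequently,
\begin{equation}\label{eq:ell}
-\ell''(r)=\Ric(\gamma',\gamma')+|A|^2-\frac{n-1}{r^2},\qquad \ell'(0)=0,\qquad -\ell''(0)=\frac13\Ric\big(\gamma'(0),\gamma'(0)\big).
\end{equation}

\subsection{The first two orders}
Off the cut locus, the leading term of $\nabla^2\log p_t$ is $-\nabla^2d^2/4t$ (see Malliavin and Stroock \cite{MS96}). In the radial direction this term gives equality in \eqref{eq:H}, so the next term must have a sign. Recall that a \emph{ray} is a unit speed geodesic defined on $[0,\infty)$ which minimizes between any two of its points.

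\begin{proposition}\label{prop:nec}
Suppose that \eqref{eq:H} holds at times $t_j\to0$. Then:
\begin{enumerate}
\item[(i)] $\sec\geq0$;
\item[(ii)] along every geodesic, $\ell$ is concave up to the cut distance;
\item[(iii)] $\Ric(\gamma'(0),\gamma'(0))=0$ for every ray $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For every unit speed geodesic $c$ and every $y\in M$, the function
\begin{equation}\label{eq:convex}
s\longmapsto\log p_{t_j}(c(s),y)+\frac{s^2}{4t_j}
\end{equation}
is convex. Multiplying by $4t_j$ and using (A1), we find that $s^2-d(c(s),y)^2$ is convex. Hence $rA(r)\preceq\mathsf{Id}$, and (i) follows from \eqref{eq:riccati}.

Next take $c=\gamma$ with $\gamma(0)=y$. Before the cut distance, \eqref{eq:convex} equals $\log a(t_j,\gamma(s),y)$ up to an additive constant. The pointwise limit $-\ell/2$ is therefore convex, which is (ii).

If $\gamma$ is a ray, then $m=\tr A$ is defined on $(0,\infty)$ and satisfies $m'\leq-m^2/(n-1)$. A negative value would make $m$ blow up in finite time, so $m\geq0$ and $\ell'(r)\geq-(n-1)/r$. Since $\ell'$ is nonincreasing and $\ell'(0)=0$, this forces $\ell'\equiv0$. Now (iii) follows from \eqref{eq:ell}.
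\end{proof}

\section{The splitting theorem}\label{sec:split}

By Proposition~\ref{prop:nec}, Theorem~\ref{thm:split} reduces to the following geometric statement.

\begin{theorem}\label{thm:rays}
Let $(M,g)$ be complete with $\sec\geq0$, and suppose that $\Ric(\gamma'(0),\gamma'(0))=0$ for every ray $\gamma$. Then the universal cover of $M$ is isometric to $N\times\R^k$ with $N$ closed.
\end{theorem}

The proof uses the convex exhaustion of Cheeger and Gromoll \cite{CG72} and its gradient flow, introduced by Sharafutdinov \cite{Sha77}. We will see that under our hypothesis this flow preserves the holonomy of loops.

\begin{lemma}\label{lem:null}
If $\sec\geq0$ and $\Ric(v,v)=0$, then $R(v,w)=0$ for every $w$.
\end{lemma}

\begin{proof}
All planes containing $v$ have zero curvature. For fixed $w$, the nonnegative quadratic form $z\mapsto\langle R(z,w)w,z\rangle$ thus vanishes at $v$, so $R(v,w)w=0$. By polarization, $(w,z,z')\mapsto\langle R(v,w)z,z'\rangle$ is an alternating form. It vanishes by the first Bianchi identity.
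\end{proof}

We write $\Hol(c)$ for parallel transport around a Lipschitz loop $c$.

\begin{lemma}\label{lem:hol}
\textup{(i)} If loops $c_j$ with bounded Lipschitz constants converge uniformly to $c$, then $\Hol(c_j)\to\Hol(c)$.

\textup{(ii)} If $h:[0,1]^2\to M$ is Lipschitz and $R(\partial_1h,\partial_2h)=0$ almost everywhere, then the boundary loop of $h$ has trivial holonomy.
\end{lemma}

\begin{proof}
In a chart, a parallel field along $c_j$ solves $Y_j(\tau)=Y_j(0)-\int_0^\tau\Gamma(c_j)(c_j',Y_j)$. The $Y_j$ are uniformly Lipschitz and $c_j'\to c'$ weakly-$*$ in $L^\infty$, so every subsequential limit solves the equation along $c$. Uniqueness gives (i).

For smooth $h$, the variation formula for parallel transport gives
\[
\|\Hol(h|_{\partial[0,1]^2})-\mathsf{Id}\|\leq\iint\|R(\partial_1h,\partial_2h)\|.
\]
By mollification, a Lipschitz $h$ is a uniform limit of smooth maps whose derivatives are uniformly bounded and converge almost everywhere to those of $h$. The inequality passes to the limit by (i) and dominated convergence.
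\end{proof}

\begin{proposition}\label{prop:reduce}
Let $V$ be complete with $\sec\geq0$, and let $f:V\to\R$ be convex and $1$-Lipschitz with compact sublevel sets. Suppose that every $x\in V$ is the origin of a unit speed geodesic $\sigma$ such that
\begin{equation}\label{eq:slope}
\forall\ s\geq0,\qquad f(\sigma(s))=f(x)+s
\end{equation}
and $\Ric(\sigma'(0),\sigma'(0))=0$. Then the holonomy group of $V$ is trivial or reducible.
\end{proposition}

\begin{proof}
We first show that every subgradient of $f$ lies in the kernel of $\Ric$. Where $f$ is differentiable, $\nabla f=\sigma'(0)$. Since $\Ric\succeq0$, it follows that $\Ric(\nabla f)=0$ almost everywhere. For any smooth vector field $E$, the derivative of $f$ along the field $\Ric(E)$ therefore vanishes almost everywhere. By Fubini's theorem in a flow box and continuity, $f$ is constant on every integral curve of $\Ric(E)$. Now let $\xi$ be a subgradient at $x$, that is, $f(\exp_xw)\geq f(x)+\langle\xi,w\rangle$ for all $w$. Following the integral curve through $x$ in both directions gives $\langle\xi,\Ric(E)\rangle=0$. As $E$ is arbitrary, $\Ric(\xi)=0$.

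Let $C$ be the set of minimum points of $f$. It is compact and totally convex, and by \eqref{eq:slope} it has empty interior in $V$. By \cite[Theorem~1.6]{CG72}, $C$ contains a dense, relatively open subset $C^\circ$ which is a smooth totally geodesic submanifold, of some dimension $l<\dim V$. Fix $o\in C^\circ$.

Let $\{\Phi_s\}_{s\geq0}$ be the downward gradient flow of $f$. We use its standard properties \cite{Sha77}, \cite[Section~2]{Pet07}. Each $\Phi_s$ is $1$-Lipschitz and fixes $C$. Each trajectory is $1$-Lipschitz, and its right derivative is the negative of a subgradient. Finally, $f(\Phi_sx)-\min f\leq d(x,C)^2/2s$.

Given a piecewise smooth loop $c$ at $o$, the map $h(\tau,s)=\Phi_s(c(\tau))$ is a Lipschitz homotopy of loops at $o$, and $\Ric(\partial_sh)=0$ almost everywhere. Lemmas~\ref{lem:null} and \ref{lem:hol}(ii) give $\Hol(\Phi_s\circ c)=\Hol(c)$ for all $s$. Along a sequence $s_j\to\infty$, the loops $\Phi_{s_j}\circ c$ converge uniformly, with bounded Lipschitz constants, to a loop $c_\infty$ in $C$. By Lemma~\ref{lem:hol}(i),
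\[
\Hol(c)=\Hol(c_\infty).
\]
If $l=0$, then $C=\{o\}$ and the holonomy group is trivial.

Suppose that $l>0$. It remains to check that $\Hol(c_\infty)$ preserves $T_oC^\circ$, although $c_\infty$ may leave $C^\circ$. Let $r>0$ be smaller than the injectivity radius at all points of $C$. For $q\in C^\circ$, the set $\Sigma_q=\exp_q(T_qC^\circ\cap B(0,r))$ is a smooth $l$-dimensional submanifold, and by convexity it contains $C\cap B(q,r)$. Its second fundamental form vanishes on the open subset $C^\circ\cap B(q,r)$, hence on $C\cap B(q,r)$ by continuity. The balls $B(q,r)$ cover $C$. Thus $TC^\circ$ extends continuously to a field of $l$-planes on $C$, and this field is parallel along every Lipschitz curve in $C$. So the holonomy group preserves the proper subspace $T_oC^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
We must show that each nonflat irreducible de Rham factor $V$ of the universal cover $\widetilde M$ is compact. Suppose that $V$ is not. It contains no line, by the splitting theorem, so its isometry group is compact \cite[Section~6]{CG72}. Fix an orbit $O\subset V$ of this group and define
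\[
f\eqdef\sup_\gamma b_\gamma,\qquad b_\gamma(x)\eqdef\lim_{s\to\infty}\big(s-d(x,\gamma(s))\big),
\]
where $\gamma$ ranges over the rays of $V$ starting in $O$. The function $f$ is finite, $1$-Lipschitz and invariant under all isometries of $V$. By \cite[Section~1]{CG72}, it is convex with compact sublevel sets.

Given $x\in V$, choose $\gamma_j$ with $b_{\gamma_j}(x)\to f(x)$, and let $\sigma_j$ be a ray from $x$ asymptotic to $\gamma_j$. Then $b_{\gamma_j}(\sigma_j(s))=b_{\gamma_j}(x)+s$, so a subsequential limit $\sigma$ satisfies \eqref{eq:slope}.

Write $\widetilde M=V^m\times Q$, where $Q$ has no de Rham factor isometric to $V$. By uniqueness of the de Rham decomposition, isometries of $\widetilde M$ permute the $m$ copies of $V$. Hence the $1$-Lipschitz function
\[
F(x_1,\ldots,x_m,q)\eqdef\frac{1}{\sqrt m}\sum_{i=1}^mf(x_i)
\]
descends to a $1$-Lipschitz function on $M$. It grows at unit rate along the unit speed geodesic $s\mapsto(\sigma(s/\sqrt m),\ldots,\sigma(s/\sqrt m),q)$, which therefore projects to a ray of $M$. Our hypothesis gives $\Ric(\sigma'(0),\sigma'(0))=0$. Proposition~\ref{prop:reduce} now contradicts the choice of $V$.
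\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
If $N\times\R^k$ is contractible, then the closed manifold $N$ is a point. Conversely, the heat kernel of a flat manifold lifts to a positive solution on $\R^n$, where \eqref{eq:H} holds. For the second assertion, if $M$ is noncompact then $k\geq1$ in Theorem~\ref{thm:split}, so $\Ric$ has a kernel at every point.
\end{proof}

The next proof is a large scale counterpart of the loss of regularity of harmonic functions at cone points, studied in \cite{DN23}.

\begin{proof}[Proof of Proposition~\ref{prop:noconst}]
Take $g=\diff r^2+w(r)^2\diff\theta^2$ with $w(r)=\frac34r+\frac14\tanh r$. Its curvature $-w''/w$ is positive. The function $h=\exp(\int_1^r\diff s/w(s))\cos\theta$ is the real part of a conformal coordinate, so it is harmonic, and $|h|\leq r^{4/3}$ for $r\geq1$.

Suppose that a constant $C$ as in the statement exists. Then $\nabla_x^2p_t+\frac Ctp_tg$ is positive semidefinite, with trace $\partial_tp_t+\frac{2C}{t}p_t$. The Gaussian estimates in nonnegative Ricci curvature \cite{LY86,Sal92} give $p_t+t|\partial_tp_t|\leq C_1p_{ct}$ for some constants $C_1,c$. Hence $|\nabla^2_xp_t|\leq C_2p_{ct}/t$. Differentiating $h(x)=\int p_t(x,y)h(y)\diff y$, we obtain
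\[
|\nabla^2h(x)|\leq\frac{C_2}{t}\int p_{ct}(x,y)|h(y)|\diff y=O(t^{-1/3})\qquad\text{as }t\to\infty.
\]
So $\nabla h$ is a nonzero parallel field, which is impossible in positive curvature.
\end{proof}

\part{Closed manifolds: matrix differential inequalities}

\section{Almost Einstein metrics}\label{sec:einstein}

In this section we prove Theorem~\ref{thm:einstein}. From now on $M$ is closed.

\subsection{Preliminaries}
Two reductions will be used repeatedly. First, replacing $u(\cdot,t)$ by $u(\cdot,t+\tau)$ and letting $\tau\to0$, it is enough to prove a bound for solutions which are smooth and positive up to $t=0$. Second, a lower bound for $\HH$ by a fixed tensor holds for all positive solutions once it holds for the heat kernel. Indeed, $u(x,t+\tau)=\int p_t(x,y)u(y,\tau)\diff y$, and the logarithmic Hessian of this integral is an average of $\nabla_x^2\log p_t(x,y)$ plus a covariance matrix.

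For a positive solution $u$, put
\[
\phi=\log u,\qquad X=\nabla\phi,\qquad S=\nabla^2\phi,\qquad W=|X|^2g-X\otimes X,\qquad \Box=\partial_t-\Delta-2\nabla_X.
\]
Our sign convention is that $R_{ijij}$ is a sectional curvature. For a symmetric tensor $Y$, let $\mathring R(Y)_{ij}=R_{ikjl}Y_{kl}$, so that $\mathring R(g)=\Ric$. If $\sec\geq\kappa$, $Y\succeq0$ and $|v|=1$, then diagonalizing $Y$ on $v^\perp$ gives
\begin{equation}\label{eq:Rring}
\mathring R(Y)(v,v)\geq\kappa\tr_{v^\perp}Y.
\end{equation}
Differentiating $\partial_t\phi=\Delta\phi+|X|^2$ gives $\Box\partial_t\phi=0$, $\Box X=-\Ric(X)$, and Hamilton's identity \cite{Ham93a}
\begin{equation}\label{eq:boxS}
\Box S_{ij}=\big(2S^2+2\mathring R(S+X\otimes X)-\Ric S-S\Ric\big)_{ij}-(\nabla_iR_{jl}+\nabla_jR_{il}-\nabla_lR_{ij})X_l.
\end{equation}
For a unit vector $v$, write $X^\perp=X-\langle X,v\rangle v$. Then $W(v,v)=|X^\perp|^2$, and the equation for $X$ yields
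\begin{equation}\label{eq:boxW}
(\Box W)(v,v)=-2\Ric(X,X^\perp)-2\big(|S|^2-|Sv|^2\big).
\end{equation}
We use the maximum principle in the following form. If a symmetric tensor $Z$ is positive definite before time $t$ and acquires a null vector $v$ at time $t$, at an interior point of its domain, then $(\Box Z)(v,v)\leq0$ there.

\subsection{The differential inequality}
The last term of \eqref{eq:boxS} is the one which Hamilton's hypothesis removes. It is linear in $X$, while positive curvature controls only $X^\perp$. Subtracting $\frac12\Ric$ from $\HH$ cancels the contribution of the remaining component of $X$. Subtracting a multiple of $tW$ produces a gain of order $1/t$.

\begin{lemma}\label{lem:contact}
Assume $\sec\geq\kappa>0$. Fix constants $b\in[0,2\kappa/3)$ and $\Lambda\geq0$, put $\eta=2\kappa-3b$, and let
\[
Z\eqdef\HH-\tfrac12\Ric+\Lambda g-btW.
\]
Suppose that $Z\succeq0$ and $Zv=0$ at some point $(x,t)$, where $|v|=1$ and $(4\Lambda b+B^2)t\leq\eta/2$. Then, at that point,
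\begin{equation}\label{eq:master}
(\Box Z)(v,v)\geq\frac1t\Big(2\Lambda-\Ric(v,v)+\frac{(n-1)b}{2}\Big)+\eta\tr Z-C,
\end{equation}
where $C=C(n,\kappa,b,B)$ does not depend on $\Lambda$.
\end{lemma}

\begin{proof}
Write $\rho=\Ric(v,v)$, $w=|X^\perp|^2$ and $s=\frac1{2t}+\Lambda$. Let $Y=Z+btW\succeq0$ and $T=\tr_{v^\perp}Y$. Then
\begin{equation}\label{eq:ST}
S=Y+\tfrac12\Ric-sg,\qquad T\geq\tr Z,\qquad T\geq bt\langle X,v\rangle^2.
\end{equation}
Since $\Box\Ric=-\Delta\Ric-2\nabla_X\Ric$, identities \eqref{eq:boxS} and \eqref{eq:boxW} give
\begin{equation}\label{eq:expand}
\begin{split}
(\Box Z)(v,v)={}&2\big|Sv-\tfrac12\Ric v\big|^2-\frac1{2t^2}+2\mathring R(S+X\otimes X)(v,v)+2P\\
&-bw+2bt\big(|S|^2-|Sv|^2\big)+2bt\Ric(X,X^\perp)+\tfrac12(\Delta\Ric)(v,v)-\tfrac12|\Ric v|^2,
\end{split}
\end{equation}
where $P=(\nabla_X\Ric)(v,v)-(\nabla_v\Ric)(X,v)$. We estimate the terms in order.

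By \eqref{eq:ST}, $\langle Sv-\frac12\Ric v,v\rangle=btw-s$. Hence
\[
2\big|Sv-\tfrac12\Ric v\big|^2-\frac1{2t^2}\geq2s^2-4sbtw-\frac1{2t^2}=\frac{2\Lambda}t+2\Lambda^2-(2b+4\Lambda bt)w.
\]
Applying \eqref{eq:Rring} to $Y$, $\Ric$ and $X\otimes X$, we get
\[
2\mathring R(S+X\otimes X)(v,v)\geq2\kappa(T+w)-\frac\rho t-2\Lambda\rho.
\]
The expression $P$ is linear in $X$ and vanishes for $X=v$. Therefore
\[
2P\geq-4B\sqrt w\geq-\frac\eta2w-\frac{8B^2}{\eta}.
\]
In an orthonormal basis of $v^\perp$ we have $S_{jj}^2=(\HH_{jj}-\frac1{2t})^2\geq\frac1{4t^2}-\frac1t\HH_{jj}$. As $\Lambda\geq0$, we also have $\tr_{v^\perp}\HH\leq T+(n-1)B/2$. Thus
\[
2bt\big(|S|^2-|Sv|^2\big)\geq\frac{(n-1)b}{2t}-2bT-(n-1)bB.
\]
Finally, since $\Ric(X^\perp,X^\perp)\geq0$, the last inequality in \eqref{eq:ST} gives
\[
2bt\Ric(X,X^\perp)\geq-2btB|\langle X,v\rangle|\sqrt w\geq-2B\sqrt{btTw}\geq-bT-B^2tw.
\]
Insert these five estimates in \eqref{eq:expand}. The total coefficient of $T$ is $\eta$, and that of $w$ is $\frac\eta2-(4\Lambda b+B^2)t\geq0$. Since $2\Lambda^2-2\Lambda\rho\geq-B^2/2$ and $T\geq\tr Z$, we obtain \eqref{eq:master}.
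\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:einstein}]
(i) We may assume that $\e<(n-1)\kappa/6$ and that $u$ is smooth and positive up to $t=0$. In Lemma~\ref{lem:contact}, take
\[
b=\frac{2\kappa}3-\frac{2\e}{n-1},\qquad\Lambda=\frac{\rho_+}2-\frac{(n-1)\kappa}6+\e\in[0,B].
\]
Because of the term $g/2t$, the tensor $Z$ is positive definite for $t$ near $0$. Choose $t_0<\e/C$ with $(4Bb+B^2)t_0\leq\eta/2$. If $Z$ first acquired a null vector at a time $t\leq t_0$, then \eqref{eq:master} would give $0\geq\e/t-C>0$. So $Z\succeq0$ on $(0,t_0]$, and \eqref{eq:osc} follows because $W\succeq0$.

(ii) Let $\Ric=\rho g$. It suffices to show that if $g_j\to g$ smoothly, then the heat kernel of $g_j$ satisfies \eqref{eq:H} at all times for large $j$. By (i), there are $t_0,c>0$ such that $\HH$ is at least $c$ times the metric on $(0,t_0]$, both for $g$ and for $g_j$ with $j$ large.

For the metric $g$, we can therefore choose $\tau>0$ such that $\HH_\tau\eqdef S+\frac{g}{2(t+\tau)}$ is positive semidefinite at $t=t_0$. By \eqref{eq:boxS},
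\[
\Box\HH_\tau=2\HH_\tau^2-\Big(\frac2{t+\tau}+2\rho\Big)\HH_\tau+2\mathring R(\HH_\tau+X\otimes X).
\]
As in \cite{Ham93a}, the tensor maximum principle preserves $\HH_\tau\succeq0$. Thus the heat kernel of $g$ satisfies
\begin{equation}\label{eq:strict}
\forall\ t\geq t_0,\qquad\HH\succeq\frac{\tau}{2t(t+\tau)}\,g.
\end{equation}
The metrics $g_j$ have a uniform spectral gap and satisfy uniform parabolic estimates. Their heat kernels therefore converge to positive constants exponentially fast in $C^2$ as $t\to\infty$, uniformly in $j$. This gives \eqref{eq:H} for $t\geq t_1$, with $t_1$ independent of $j$. On $[t_0,t_1]\times M\times M$ the heat kernels of $g_j$ converge in $C^2$ to that of $g$, so \eqref{eq:strict} gives \eqref{eq:H} there for large $j$.
\end{proof}

\section{The optimal pinching constant}\label{sec:pinch}

In this section we prove Theorem~\ref{thm:pinch}. Its first part follows from a more precise estimate.

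\begin{theorem}\label{thm:precise}
Let $(M,g)$ be closed with $\frac12\leq\sec\leq1$, and let $\lambda>\frac{n-1}3$. There is $t_0>0$ such that every positive solution of the heat equation satisfies
\begin{equation}\label{eq:precise}
\forall\ t\in(0,t_0],\qquad\HH\succeq\tfrac12\Ric-\lambda g.
\end{equation}
\end{theorem}

Indeed, if $\delta=\min\sec>\frac23$, then $\lambda=(n-1)\delta/2$ is admissible and makes the right-hand side of \eqref{eq:precise} nonnegative.

\subsection{Sufficiency}
The universal cover of $M$ is closed and solutions lift to it, so we may assume that $M$ is simply connected. Its injectivity radius is then at least $\pi$, by Klingenberg's theorem for strictly $\frac14$-pinched manifolds \cite[Chapter~5]{CE75}. Its diameter is at most $\pi\sqrt2$, by Myers' theorem. It suffices to treat $u=p_t(\cdot,y)$, uniformly in $y$. We use asymptotics on $\{d(x,y)\leq3\}$, and the maximum principle on the rest of $M$, which contains the cut locus.

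\begin{lemma}\label{lem:near}
For all sufficiently small $t$, \eqref{eq:precise} holds on $\{d(x,y)\leq3\}$.
\end{lemma}

\begin{proof}
By Hessian comparison, the eigenvalues of $A(r)$ lie in $[\cot r,1/r)$ for $0<r\leq3$. Their squares are at least $r^{-2}-\frac23$. For $r\leq\frac\pi2$ this follows from $\sin^{-2}r\geq r^{-2}+\frac13$, and for $r\geq\frac\pi2$ it holds because $4/\pi^2<\frac23$. By \eqref{eq:ell} and continuity at $r=0$,
\begin{equation}\label{eq:radial}
\forall\ r\in[0,3],\qquad-\tfrac12\ell''(r)\geq\tfrac12\Ric(\gamma'(r),\gamma'(r))-\frac{n-1}3.
\end{equation}
By \eqref{eq:amp},
\[
\HH=\frac{1}{2t}D+\nabla^2_x\log a,\qquad D\eqdef g-\tfrac12\nabla^2_xd^2\succeq0.
\]
When $x\neq y$, the kernel of $D$ is the radial line. By (A2), $\nabla_x^2\log a$ is continuous on $[0,1]\times\{d\leq3\}$.

If the lemma failed, there would be $t_j\to0$ and unit vectors $v_j$ at pairs $(x_j,y_j)$ in this set with $\HH(v_j,v_j)<\frac12\Ric(v_j,v_j)-\lambda$. A subsequential limit $(x,y,v)$ satisfies
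\[
D(v,v)=0,\qquad-\tfrac12(\nabla_x^2\log\Theta)(v,v)\leq\tfrac12\Ric(v,v)-\lambda.
\]
The first relation says that $v$ is radial or $x=y$. In both cases the second contradicts \eqref{eq:radial}.
\end{proof}

Far from $y$, positive curvature improves the Li--Yau inequality by a definite amount. The first step below is a form of the estimate of Bakry and Qian \cite{BQ99}.

\begin{lemma}\label{lem:far}
For all sufficiently small $t$, we have $\tr\HH\geq\frac{2(n-1)}{3t}$ on $\{d(x,y)\geq3\}$.
\end{lemma}

\begin{proof}
Let $\rho_0=\frac{n-1}2$, so that $\Ric\succeq\rho_0g$. We claim that every positive solution satisfies
\begin{equation}\label{eq:BQ}
\forall\ t<2/\rho_0,\qquad\tr\HH\geq\zeta,\qquad\text{where }\zeta\eqdef\tfrac23\rho_0t\,\partial_t\phi.
\end{equation}
We may assume that $u$ is smooth and positive up to $t=0$, so that $\tr\HH-\zeta>0$ initially. Bochner's formula gives
\[
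\Box\Delta\phi=2|S|^2+2\Ric(X,X)\geq\tfrac2n(\Delta\phi)^2+2\rho_0(\partial_t\phi-\Delta\phi),
\]
and $\Box\zeta=\zeta/t$. At a first zero of $\tr\HH-\zeta$ we have $\Delta\phi=\zeta-\frac n{2t}$, and therefore
\[
0\geq\Box(\tr\HH-\zeta)\geq\frac2n\zeta^2-2\rho_0\zeta+\frac{n\rho_0}t\geq n\rho_0\Big(\frac1t-\frac{\rho_0}2\Big).
\]
This proves \eqref{eq:BQ}.

It remains to show that $\partial_t\log p_t(x,y)\geq2/t^2$ when $d=d(x,y)\geq3$ and $t$ is small. Applying $\Delta_x$ to the semigroup identity gives
\begin{equation}\label{eq:mid}
\partial_t\log p_t(x,y)=\int\partial_s\log p_s(x,z)\big|_{s=t/2}\diff\nu(z),\qquad\diff\nu(z)=\frac{p_{t/2}(x,z)p_{t/2}(z,y)}{p_t(x,y)}\diff z.
\end{equation}
By the triangle inequality,
\[
d(x,z)^2+d(z,y)^2\geq\tfrac12d^2+2\big(d(x,z)-\tfrac d2\big)^2.
\]
Since $\frac32\leq\frac d2\leq\frac\pi{\sqrt2}$, (A1) shows that the probability measure $\nu$ gives mass $1-o(1)$ to the set $\{z:1.45\leq d(x,z)\leq3\}$, uniformly in $x$ and $y$. On this set the integrand in \eqref{eq:mid} equals $d(x,z)^2/t^2+O(1/t)$, by (A2). Elsewhere it is at least $-n/t$, by \eqref{eq:LY}. The required bound follows because $1.45^2>2$.
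\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Choose $t_0\leq1/(2B^2)$ so small that Lemmas~\ref{lem:near} and \ref{lem:far} apply on $(0,t_0]$ and that, by Theorem~\ref{thm:einstein}(i), $\HH$ is bounded below there. Fix $y$ and $\e>0$, and consider
\[
Z_\e\eqdef\HH-\tfrac12\Ric+\Big(\lambda+\frac\e t\Big)g.
\]
This tensor is positive definite on $M$ for $t$ near $0$. By Lemma~\ref{lem:near}, it is positive definite on $\{d(\cdot,y)\leq3\}$ for all $t\leq t_0$. Suppose that it first acquires a unit null vector $v$ at $(x,t)$ with $t\leq t_0$. Then $d(x,y)>3$.

Apply Lemma~\ref{lem:contact} with $\kappa=\frac12$ and $b=0$, so that $\eta=1$, and with $\Lambda$ equal to the value of $\lambda+\e/t$ at this time. The time derivative of $\e/t$ contributes $-\e/t^2$. Using $\Ric(v,v)\leq n-1$, the bound $\tr Z_\e\geq\tr\HH-nB/2$ and Lemma~\ref{lem:far}, we get
\[
0\geq(\Box Z_\e)(v,v)\geq\frac{2\lambda-(n-1)}t+\frac\e{t^2}+\frac{2(n-1)}{3t}-C'\geq\frac{n-1}{3t}-C',
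\]
with $C'=C'(n,B)$. This is impossible once $t_0<(n-1)/3C'$, a condition independent of $\e$ and $y$. Hence $Z_\e\succeq0$ on $(0,t_0]$, and we let $\e\to0$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:pinch}\textup{(ii)}]
Since $\cot^2r-r^{-2}\to-\frac23$ as $r\to0$, there is $r_0\in(0,\frac\pi2)$ with
\begin{equation}\label{eq:r0}
\delta+\cot^2r_0-r_0^{-2}<0.
\end{equation}
For $r_1\in(r_0,\frac\pi2)$, take a smooth function $K:[0,\infty)\to[\delta,1]$ equal to $1$ on $[0,r_0]$ and to $\delta$ on $[r_1,\infty)$. Solve $w''=-Kw$ with $w(0)=0$ and $w'(0)=1$. By Sturm comparison, $w'$ has a first zero $L\geq\frac\pi2$. Restrict $w$ to $[0,L]$ and extend it by $w(2L-r)=w(r)$. As $K$ is constant near $0$ and near $L$, the formula
\[
g=\diff r^2+w(r)^2g_{S^{n-1}}
\]
defines a smooth metric on $S^n$. For $r\leq L$, its sectional curvatures lie between $K(r)$ and
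\[
\frac{1-w'(r)^2}{w(r)^2}=\frac1{w(r)^2}\int_0^rK\,(w^2)'\diff s\in[\delta,1].
\]
Along a meridian starting at a pole, $A=(w'/w)\mathsf{Id}$, so \eqref{eq:ell} gives
\[
-\frac{\ell''(r_1)}{n-1}=\delta+\frac{w'(r_1)^2}{w(r_1)^2}-\frac1{r_1^2}.
\]
As $r_1\downarrow r_0$, this tends to the left-hand side of \eqref{eq:r0}. For $r_1$ close to $r_0$, the function $\ell$ is thus not concave. By Proposition~\ref{prop:nec}(ii), \eqref{eq:H} cannot hold along any sequence of times tending to $0$.
\end{proof}

\subsection{Discussion}

\noindent{\bf The constant $\frac23$.} Write $\rho(r)=\Ric(\gamma'(r),\gamma'(r))$. For short geodesics, \eqref{eq:riccati} gives
\[
-\ell''(r)=\rho(r)-\frac2{r^3}\int_0^rs^2\rho(s)\diff s+O(r^2).
\]
The weight $2s^2/r^3$ has total mass $\frac23$. To leading order, then, \eqref{eq:H} requires that the Ricci curvature along a geodesic never falls below two thirds of its weighted average over the preceding segment. When $\nabla\Ric=0$ the function $\rho$ is constant, and this requirement is automatic.

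\medskip

\noindent{\bf What remains open.} The time $t_0$ in Theorem~\ref{thm:pinch}(i) depends on the metric, and we obtain \eqref{eq:H} for all times only in the setting of Theorem~\ref{thm:einstein}(ii). We do not decide the endpoint case $\min\sec=\frac23$, nor do we classify the closed factors $N$ which can occur in Theorem~\ref{thm:split}.

\end{document}
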